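\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{Partial $S_{10}$- and $S_{12}$-colorings of cubic graphs\\ and the smallest counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf disproved the conjectures that the Sylvester graph $S_{10}$ colors all cubic graphs and that $S_{12}$ colors all cubic graphs with a perfect matching. We study how badly, and how early, these conjectures fail. We show that in both cases the coloring condition can always be satisfied at more than $8/9$ of the vertices. The best previous bounds, due to Ferrarini and Mkrtchyan, were $5/6$ for $S_{10}$ and $4/5$ for $S_{12}$. We also determine the minimum order of a counterexample to each conjecture. It is $22$ for $S_{10}$, attained by a single graph, and $24$ for $S_{12}$, attained by Wolf's graph. The optimal proportions remain undetermined.
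\end{abstract}

{\bf Math. Subj. Class.:} 05C15, 05C70.

\section{Introduction}
All graphs are finite and loopless, and parallel edges are allowed. Let $G$ be a cubic graph, let $H$ be a graph of maximum degree $3$, and let $f\colon E(G)\to E(H)$ be a mapping. A vertex $v$ of $G$ is
\begin{itemize}
\item \emph{good} if $f(\partial_G(v))=\partial_H(u)$ for some vertex $u$ of degree $3$ in $H$,
\item \emph{bad} otherwise.
\end{itemize}
If all vertices are good, then $f$ is an \emph{$H$-coloring} of $G$, and we write $H\prec G$. Let $\beta_H(G)$ be the minimum number of bad vertices over all mappings $f$.

Jaeger \cite{Jaeger} conjectured that the Petersen graph $P$ colors every bridgeless cubic graph. This was refuted in 2026 \cite{Putman,GJMMMU}. Three related conjectures involve the following graphs. The graph $S_4$ consists of a triangle $xyz$, a second edge between $x$ and $y$, and a pendant edge at $z$. Identifying the vertices of degree $1$ of three copies of $S_4$ gives $S_{10}$. Expanding the identified vertex to a triangle gives $S_{12}$.

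Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa \cite{KMZ} proved Mazzuoccolo's conjecture that $S_4$ colors all bridgeless cubic graphs. The $S_{10}$-Conjecture of Mkrtchyan \cite{Mk} asserted that $S_{10}$ colors all cubic graphs. The $S_{12}$-Conjecture of Hakobyan and Mkrtchyan \cite{HM19} asserted that $S_{12}$ colors all cubic graphs with a perfect matching. Wolf \cite{Wolf} disproved both with one graph $G^*$ of order $24$.

It is therefore natural to ask how large $\beta_H(G)$ can be for a graph of order $n$. Hakobyan and Mkrtchyan \cite{HM18} proved $\beta_{S_{10}}(G)\le n/5$. Ferrarini and Mkrtchyan \cite{FM} improved this to $n/6$, and they proved $\beta_{S_{12}}(G)\le n/5$ for graphs with a perfect matching. Our first result improves both of their bounds.

\begin{theo}\label{thm:ninth}
Let $G$ be a cubic graph of order $n$. Let $H=S_{10}$, or let $H=S_{12}$ and assume that $G$ has a perfect matching. If $H$ does not color $G$, then
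\[
\beta_H(G)\le \frac{n-8}{9}.
\]
If, in addition, $G$ is simple, then $\beta_H(G)\le (n-12)/11$.
\end{theo}

Let $B_{13}$ be the graph obtained from $P$ by subdividing once each of the three edges at one vertex. Let $G_{22}$ be the cubic graph obtained from $B_{13}$ by identifying each vertex of degree $2$ with the vertex of degree $1$ of a new copy of $S_4$. Wolf's graph $G^*$ is $G_{22}$ with one of these three vertices expanded to a triangle.

\begin{theo}\label{thm:smallest}
\begin{itemize}
\item[(i)] $G_{22}$ is the only cubic graph of order at most $22$ without an $S_{10}$-coloring.
\item[(ii)] Every cubic graph of order at most $22$ with a perfect matching has an $S_{12}$-coloring. Hence $G^*$ is a smallest counterexample to the $S_{12}$-Conjecture.
\end{itemize}
\end{theo}

These results fall short of the central questions of the area. They do not advance the Berge--Fulkerson Conjecture, or the weaker conjecture of M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} on two perfect matchings whose intersection contains no odd cut. We also do not claim that the constant $1/9$ is optimal. Disjoint copies of $G_{22}$ and of $G^*$ show only that it cannot be lowered below $1/22$ for $S_{10}$, or below $1/24$ for $S_{12}$.

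\section{Definitions and preliminary results}
From now on, $G$ and $H$ are as in the first two sentences of Theorem~\ref{thm:ninth}. A \emph{piece} of $G$ is a component of the graph obtained by deleting all bridges. For a piece $B$, let $t(B)$ be the number of bridges incident with $B$, and let $E^+(B)$ consist of these bridges and the edges of $B$.

A piece is either \emph{trivial}, that is, a single vertex, or it is a $2$-edge-connected graph with exactly $t(B)$ vertices of degree $2$. We call these vertices the \emph{terminals} of $B$. If $G$ is connected, then its pieces and bridges form a tree. A piece with $t(B)=1$ has at least $3$ vertices, and at least $5$ if $G$ is simple.

Let $\beta(B)$ be the minimum number of bad vertices of $B$ over all mappings $E^+(B)\to E(H)$ that send bridges of $G$ to bridges of $H$.

\begin{obs}\label{obs:glue}
$\beta_H(G)\le\sum_B\beta(B)$, where the sum is over all pieces of $G$.
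\end{obs}

\begin{proof}
Order the pieces so that each shares at most one bridge with the union of its predecessors. The automorphism group of $H$ is transitive on the bridges of $H$. Hence an optimal mapping for each piece can be composed with an automorphism so that it agrees with the mapping already constructed.
\end{proof}

We use two ways to color a piece. The first comes from $3$-edge-colorings. The second is the description of $S_4$-colorings by pairs of perfect matchings given in \cite{MZ}. Playing these two methods against each other is the approach of Ferrarini and Mkrtchyan \cite{FM}. We choose between them separately for each piece, and we sharpen the estimates for both.

\begin{obs}\label{obs:two}
Let $B$ be a piece and let $X\subseteq V(B)$. Each of the following conditions implies $\beta(B)\le|X|$.
\begin{itemize}
\item[(i)] There is a mapping $c\colon E^+(B)\to\{1,2,3\}$ that takes all three values at every vertex of $B-X$.
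\item[(ii)] There are sets $M_1,M_2\subseteq E^+(B)$, both containing all bridges incident with $B$, such that each $M_i$ covers every vertex of $B-X$ exactly once and every odd circuit of $B-X$ has an edge in $M_1\cup M_2$.
\end{itemize}
\end{obs}

\begin{proof}
(i) Let $b_1,b_2,b_3$ be the bridges of $H$. If $H=S_{10}$, map each edge $e$ to $b_{c(e)}$. If $H=S_{12}$, let $a_i$ be the edge of the central triangle that is not adjacent to $b_i$. Take a perfect matching $M$ of $G$; it contains all bridges. Map $e$ to $b_{c(e)}$ if $e\in M$, and to $a_{c(e)}$ otherwise. A vertex of $B-X$ then receives $\{b_i,a_j,a_k\}$ with $\{i,j,k\}=\{1,2,3\}$, so it is good.

(ii) Fix a copy of $S_4$ in $H$. Map $M_1\cap M_2$ to its pendant edge. Map $M_1\setminus M_2$ to one of the edges joining $x$ and $y$, and $M_2\setminus M_1$ to the other. Map the remaining edges to $zx$ or $zy$, so that two of them meeting at a vertex of $B-X$ get different images. This is possible because they form no odd circuit in $B-X$. All vertices of $B-X$ are now good.
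\end{proof}

We need three known results. The second is the standard consequence of Edmonds' description of the perfect matching polytope.

\begin{theo}[Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa \cite{KMZ}]\label{thm:KMZ}
Let $K$ be a bridgeless cubic graph, $M_1$ a perfect matching of $K$, and $e\in E(K)$. Then $K$ has a perfect matching $M_2$ containing $e$ such that $K-(M_1\cup M_2)$ is bipartite.
\end{theo}

\begin{theo}[Edmonds \cite{Edmonds}; see \cite{KKN}]\label{thm:Edmonds}
Every bridgeless cubic graph has a probability distribution on its perfect matchings under which each edge is chosen with probability $1/3$. Every matching of positive probability contains exactly one edge of each $3$-edge-cut.
\end{theo}

\begin{theo}[see \cite{BGHM}]\label{thm:snarks}
The Petersen graph is the only cyclically $4$-edge-connected cubic graph of order less than $18$ that is not $3$-edge-colorable.
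\end{theo}

\section{A mapping with fewer than $n/9$ bad vertices}
We bound $\beta(B)$ first by the number of terminals and then by the number of other vertices. The first bound refines a corollary in \cite{FM}, which spends one bad vertex on every terminal.

\begin{lem}\label{lem:terminals}
Every piece $B$ satisfies $\beta(B)\le\max\{0,\,t(B)-2\}$. A trivial piece satisfies $\beta(B)=0$.
\end{lem}

\begin{proof}
Trivial pieces are covered by Observation~\ref{obs:two}(i), so let $B$ be nontrivial. If $t(B)=0$, then Theorem~\ref{thm:KMZ} and Observation~\ref{obs:two}(ii) apply directly.

Let $t(B)=1$, with terminal $s$. Suppressing $s$ gives a bridgeless cubic graph $K$ with a new edge $e$. Let $e_1,e_2$ be the other two edges at one end of $e$. By Theorem~\ref{thm:Edmonds}, some perfect matching $M_1$ of $K$ contains $e_1$. Let $M_2$ be given by Theorem~\ref{thm:KMZ} for the edge $e_2$. Neither matching contains $e$, so both are perfect matchings of $B-s$. Every circuit of $B$ through $s$ contains $e_1$ or $e_2$. Every other odd circuit of $B$ is an odd circuit of $K$, so it also meets $M_1\cup M_2$. After adding the bridge at $s$ to both matchings, Observation~\ref{obs:two}(ii) applies with $X=\emptyset$.

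Let $t(B)\ge2$. Join two terminals by a new edge $e$, and let $X$ be the set of all other terminals. Suppressing the vertices of $X$ gives a bridgeless cubic graph $K$. By Theorems~\ref{thm:Edmonds} and~\ref{thm:KMZ}, $K$ has perfect matchings $M_1,M_2$ that both contain $e$ and whose union meets every odd circuit of $K$. Replace each edge of $M_i\setminus\{e\}$ by the edges of the corresponding path of $B$, and add all bridges incident with $B$. Every circuit of $B-X$ is a circuit of $K$. Hence Observation~\ref{obs:two}(ii) gives $\beta(B)\le|X|=t(B)-2$.
\end{proof}

\begin{lem}\label{lem:inner}
Every nontrivial piece $B$ with $t(B)\ge2$ satisfies $5\beta(B)\le|V(B)|-t(B)$.
\end{lem}

\begin{proof}
Take two copies of $B$ and join each terminal to its copy. The resulting graph $K$ is cubic and bridgeless. We identify $B$ with the first copy, and the joining edges with the bridges incident with $B$. Choose a perfect matching $M$ of $K$ according to Theorem~\ref{thm:Edmonds}, and let $F$ be the complementary $2$-factor. Call a circuit of $F$ \emph{harmful} if it is odd, lies in $B$, and has no two consecutive terminals.

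\medskip\noindent\textbf{Claim 1.} $\beta(B)$ is at most the number of harmful circuits.

\noindent\emph{Proof of Claim 1.} Give color $1$ to the edges of $M$ in $E^+(B)$. The other edges of $E^+(B)$ form disjoint paths and circuits. Color the paths and the even circuits alternately with $2$ and $3$.

Suppose that an odd circuit contains an edge $ss'$ joining two terminals. Color $ss'$ with $1$ and the rest of the circuit alternately with $2$ and $3$. Then recolor the bridges at $s$ and $s'$ with the colors missing there.

Finally, color each harmful circuit with $2$ and $3$ so that the colors alternate at all its vertices but one. The claim follows from Observation~\ref{obs:two}(i). \hfill$\blacksquare$

\medskip\noindent\textbf{Claim 2.} Every harmful circuit has at least $5$ vertices.

\noindent\emph{Proof of Claim 2.} Since $K$ is bridgeless, exactly three edges leave the vertex set of any triangle. If the triangle belonged to $F$, all three would belong to $M$, contrary to Theorem~\ref{thm:Edmonds}. \hfill$\blacksquare$

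\medskip
Let $Z$ be the set of vertices of $B$ that lie on no harmful circuit.

\medskip\noindent\textbf{Claim 3.} The expected size of $Z$ is at least $t(B)$.

\noindent\emph{Proof of Claim 3.} Let $T_1$ be the set of terminals that are adjacent in $B$ to another terminal, and let $T_0$ be the set of the remaining terminals. A circuit of $B$ through a terminal uses both edges of $B$ at that terminal. Thus $T_1\subseteq Z$.

Let $A$ be the set of terminals in $T_0$ whose joining edge belongs to $F$. The expected size of $A$ is $\frac23|T_0|$. For $s\in A$, the circuit of $F$ through $s$ leaves $B$. Hence $Z$ contains both $s$ and the vertex of $B$ joined to $s$ by an edge of $F$. The latter vertex is not a terminal. It arises from at most two vertices of $A$, because it has degree $2$ in $F$. Therefore $|Z|\ge|T_1|+\frac32|A|$, and the right side has expectation $|T_1|+|T_0|=t(B)$. \hfill$\blacksquare$

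\medskip
By Claim 3, we can choose $M$ of positive probability with $|Z|\ge t(B)$. The harmful circuits are disjoint and cover at most $|V(B)|-t(B)$ vertices. Claims 1 and 2 complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ninth}]
The parameter $\beta_H$ is additive over components, so we may assume that $G$ is connected. Put $k=5$ for the statement about simple graphs, and $k=3$ otherwise.

Let $\mathcal B$ be the set of pieces with $\beta(B)>0$. It is nonempty by Observation~\ref{obs:glue}. By Lemma~\ref{lem:terminals}, each $B\in\mathcal B$ is nontrivial and has $t(B)\ge3$. Lemmas~\ref{lem:terminals} and~\ref{lem:inner} give
\begin{align*}
(k+6)\beta(B)&\le |V(B)|-t(B)+(k+1)(t(B)-2)\\
&=|V(B)|+k(t(B)-2)-2 .
\end{align*}
The tree of pieces has at least $2+\sum_{B\in\mathcal B}(t(B)-2)$ leaves. None of them is in $\mathcal B$, and each has at least $k$ vertices. Hence
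\[
n\ \ge\ 2k+\sum_{B\in\mathcal B}\bigl(|V(B)|+k(t(B)-2)\bigr)\ \ge\ 2k+2+(k+6)\,\beta_H(G).
\]
For $k=3$ and $k=5$, these are the two stated bounds.
\end{proof}

\section{The smallest cubic graphs that are not colored by $S_{10}$ or $S_{12}$}
The main step is to classify the small pieces with three terminals. We first recall the usual reduction along small cuts.

Let $K$ be a connected bridgeless cubic graph and let $Y\subset V(K)$. If $|\partial_K(Y)|=3$, let $K/Y$ be obtained by contracting $Y$ to a vertex. If $|\partial_K(Y)|=2$, let $K/Y$ be obtained by deleting $Y$ and joining the two resulting vertices of degree $2$. In both cases $K/Y$ is connected, bridgeless and cubic. By the parity lemma, $K$ is $3$-edge-colorable if and only if both $K/Y$ and $K/(V(K)\setminus Y)$ are.

Call $Y$ \emph{reducible} if $|Y|\ge2$, $|\partial_K(Y)|\in\{2,3\}$, and $K/Y$ is not $3$-edge-colorable. Suppose that $K$ has order at most $14$ and is not $3$-edge-colorable. By Theorem~\ref{thm:snarks}, either $K=P$ or $K$ has a reducible set. By induction, $K$ has at least $10$ vertices, with equality only for $K=P$. Consequently, every reducible set $Y$ has at most $5$ vertices, and $K/(V(K)\setminus Y)$ is $3$-edge-colorable.

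\begin{lem}\label{lem:small}
Let $K$ be a connected bridgeless cubic graph of order at most $14$ that is not $3$-edge-colorable. Let $o$ be a vertex such that $B=K-o$ is $2$-edge-connected and not isomorphic to $B_{13}$. Then there is a mapping $E(K)\to E(S_4)$ that sends the edges at $o$ to the pendant edge and makes every vertex of $B$ good.
\end{lem}

\begin{proof}
Suppose that $K$ is a counterexample of minimum order. The vertex $o$ has three distinct neighbors, which we again call terminals.

Call $M_1,M_2\subseteq E(K)$ a \emph{suitable pair} if both contain $\partial_K(o)$, each covers every vertex of $B$ exactly once, and their union meets every odd circuit of $B$. By the proof of Observation~\ref{obs:two}(ii), no suitable pair exists. Note that a circuit avoiding $M_1\cup M_2$ can only pass through vertices covered by $M_1\cap M_2$.

We use the following properties of $P$. It has six perfect matchings, each edge lies in exactly two of them, and any two share exactly one edge. Deleting a vertex together with its neighbors leaves a $6$-circuit.

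If $K=P$, take the two perfect matchings of the $6$-circuit determined by $o$, and add $\partial_K(o)$ to each. The uncovered edges form paths, so this pair is suitable. Thus $K\ne P$. Let $Y$ be a reducible set of maximum size.

\medskip\noindent\textbf{Claim 1.} $o\in Y$ and $K/Y=P$.

\noindent\emph{Proof of Claim 1.} Suppose that some reducible set $Y'$ avoids $o$. Then $(K/Y')-o$ is $2$-edge-connected and has at most $11$ vertices. By minimality, $K/Y'$ has the required mapping.

We extend this mapping to $K$ by using a $3$-edge-coloring of $K/(V(K)\setminus Y')$. If $|\partial_K(Y')|=3$, its three colors are taken to be the images of the edges at the contracted vertex. If $|\partial_K(Y')|=2$, they are the three edges at a vertex of degree $3$ of $S_4$ that is incident with the image of the new edge. In both cases the colors can be permuted to agree on $\partial_K(Y')$. This is a contradiction, so every reducible set contains $o$.

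Now suppose that $K/Y\ne P$, and let $Y'$ be a reducible set of $K/Y$. If $Y'$ contains the contracted vertex, or an end of the new edge, then $Y$ together with the vertices of $K$ in $Y'$ is a larger reducible set of $K$. Otherwise $Y'$ is a reducible set of $K$ that avoids $o$. Both are impossible. \hfill$\blacksquare$

\medskip
Put $W=Y\setminus\{o\}$ and $Q=K-Y$. Then $1\le|W|\le4$, and at least two edges join $W$ to $Q$, since $B$ is $2$-edge-connected.

\medskip\noindent\textbf{Claim 2.} $|\partial_K(Y)|=3$.

\noindent\emph{Proof of Claim 2.} Otherwise $Q=P-e$ for an edge $e$, and $o$ has no neighbor in $Q$. Hence $W$ consists of the three terminals, and $B$ is obtained from $P$ by subdividing $e$ three times. Take two distinct perfect matchings of $P$ that avoid $e$. Only two vertices are covered by their intersection, so their union meets every circuit of $P$. Adding $\partial_K(o)$ to each gives a suitable pair. \hfill$\blacksquare$

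\medskip
Thus $Q=P-v$ for a vertex $v$, and $|W|\in\{2,4\}$. We identify $\partial_K(Y)$ with $\partial_P(v)$. There are two kinds of pairs of edge sets that cover each vertex of $Q$ exactly once:
\begin{itemize}
\item[(a)] the two perfect matchings of $P$ through a given edge of $\partial_P(v)$;
\item[(b)] the two perfect matchings of the $6$-circuit determined by $v$, each together with $\partial_P(v)$.
\end{itemize}
In both cases, the uncovered edges at a vertex of $Q$ covered by the intersection lead to vertices of $Q$ not covered by the intersection. Hence every uncovered odd circuit is a triangle in $W$. A triangle of $B$ contains at most one terminal, since otherwise at most one edge of $B$ would leave it.

\medskip\noindent\textbf{Claim 3.} $o$ has no neighbor in $Q$.

\noindent\emph{Proof of Claim 3.} Otherwise exactly one edge $e$ joins $o$ to $Q$, and $W$ contains exactly two terminals. If $|W|=2$, take the pair (a) for $e$ and add $\partial_K(o)$ to both sets. The result is suitable. So $W$ contains two further vertices $u$ and $u'$.

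Suppose that $u$ and $u'$ are adjacent. Take the same pair and also add an edge $uu'$ to both sets. An uncovered triangle would consist of $u$, $u'$ and a terminal, and it would use a second edge between $u$ and $u'$. No edge of $B$ would leave this triangle, which is impossible. Hence the pair is suitable.

Therefore $u$ and $u'$ are not adjacent, and $W$ contains no triangle. The six edges at $u$ and $u'$ are the four edges of $B$ at the terminals in $W$ and the two edges from $W$ to $Q$. Neither terminal is joined twice to $u$ or twice to $u'$, since the third edge at that vertex would be a bridge of $B$. Hence each of $u,u'$ has exactly one edge to $Q$. The pair (b), with $\partial_K(o)$ added to both sets, is then suitable. \hfill$\blacksquare$

\medskip
By Claim 3, $W$ consists of the three terminals and one further vertex $u$. In particular, $W$ contains no triangle. If an edge joins $u$ to $Q$, then the pair (a) for this edge, with $\partial_K(o)$ added to both sets, is suitable. So all edges at $u$ lead to terminals. As above, no terminal is joined to $u$ twice. Hence each terminal has one edge to $u$ and one edge to $Q$. This means that $B$ is isomorphic to $B_{13}$, a contradiction.
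\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallest}]
An $S_{10}$-coloring extends over the expansion of a vertex to a triangle: give each edge of the triangle the color of the opposite outgoing edge. Since $G^*$ has no $S_{10}$-coloring \cite{Wolf}, neither has $G_{22}$.

Moreover, $G_{22}$ has no perfect matching. Such a matching would contain all three bridges, and so it could not cover the common neighbor of the three terminals of $B_{13}$.

It remains to show that if $G$ has order at most $22$ and $\beta_H(G)>0$, then $G=G_{22}$. By Observation~\ref{obs:glue}, some piece $B$ has $\beta(B)>0$. By Observation~\ref{obs:two}(i), $B$ is not $3$-edge-colorable. Put $t=t(B)$. Lemmas~\ref{lem:terminals} and~\ref{lem:inner} give $t\ge3$ and $|V(B)|\ge t+5$. Each bridge incident with $B$ separates at least three vertices from $B$, so
\[
|V(B)|+3t\le22 .
\]
It follows that $t\in\{3,4\}$.

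Suppose that $t=4$. Then $|V(B)|\le10$. Joining the terminals in pairs, in any way, gives a connected bridgeless cubic graph that is not $3$-edge-colorable. This graph must be $P$. In particular, $B=P-\{e,e'\}$ for two disjoint edges $e$ and $e'$. A shortest path of $P$ from an end of $e$ to an end of $e'$ lies in $B$ and has length at most $2$. The pairing that joins its ends creates a circuit of length at most $3$, so it does not give $P$. This is a contradiction.

Hence $t=3$ and $|V(B)|\le13$. Join a new vertex $o$ to the three terminals. Since $\beta(B)>0$, Lemma~\ref{lem:small} shows that $B$ is isomorphic to $B_{13}$. Each of the three bridges now separates exactly three vertices from $B$. Together with the bridge, these vertices form a copy of $S_4$. Therefore $G=G_{22}$.
\end{proof}

\end{document}
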